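\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Psf{{\mathsf P}}
\def\Ksf{{\mathsf K}}
\def\Ecal{{\mathcal E}}
\def\Ocal{{\mathcal O}}
\def\Kbar{{\bar K}}
\def\Gal{\mathrm{Gal}}
\def\st{\mathrm{st}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Convergence to the Arakelov-Zhang Pairing]{The Optimal Exponent of Convergence to the Arakelov-Zhang Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For rational maps $\varphi$ and $\psi$ over a number field, Petsche, Szpiro, and Tucker proved that $h_\varphi(x)$ tends to the pairing $\langle\varphi,\psi\rangle$ as $h_\psi(x)$ tends to zero. For points of large degree the error is known to be bounded in terms of $h_\psi(x)^{1/2}$. We prove that $1/2$ is the exact exponent for every pair with nonzero pairing in which $\psi$ has no periodic critical point. The same holds for arbitrary $\psi$ unless $h_\varphi$ is constant on the preperiodic points of nonzero multiplier. There are exceptions: we give a criterion for linear convergence for pairs of polynomials, and we exhibit pairs whose exponent lies strictly between $1/2$ and $1$.
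\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\varphi$ and $\psi$ be rational self-maps of $\PP^1$ of degree at least two over a number field $K$, and let $h_\varphi,h_\psi:\PP^1(\Kbar)\to[0,\infty)$ be their canonical heights. Petsche-Szpiro-Tucker \cite{PST} studied the Arakelov-Zhang pairing $\langle\varphi,\psi\rangle$, which is symmetric and nonnegative, and is zero exactly when $h_\varphi=h_\psi$. Their main theorem says that $h_\varphi(x_n)\to\langle\varphi,\psi\rangle$ whenever the points $x_n$ are distinct and $h_\psi(x_n)\to0$.

In this paper we ask how fast this convergence is. For $\eps>0$ define
\begin{equation*}
\omega(\eps)=\limsup_{h_\psi(x)\leq\eps}\big|h_\varphi(x)-\langle\varphi,\psi\rangle\big|.
\end{equation*}
Upper and lower limits over an infinite set of points are always taken by discarding finite subsets. The theorem of \cite{PST} is equivalent to the statement that $\omega(\eps)\to0$ as $\eps\to0$. The energy method of Favre-Rivera-Letelier \cite{FRL} and Fili \cite{Fili} gives
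\begin{equation}\label{Upper}
\omega(\eps)\leq2\sqrt{\langle\varphi,\psi\rangle\,\eps}+\eps.
\end{equation}
We say that the pair $(\varphi,\psi)$ \emph{has exponent $1/2$} if $\omega(\eps)=\eps^{1/2+o(1)}$ as $\eps\to0$. Our first result shows that this is the rule.

\begin{thm}\label{Main}
Suppose that $\psi$ has no periodic critical point and that $\langle\varphi,\psi\rangle>0$. Then $(\varphi,\psi)$ has exponent $1/2$. More precisely, for each $\delta>0$ and all sufficiently small $\eps>0$, infinitely many $x\in\PP^1(\Kbar)$ satisfy
\begin{equation*}
h_\psi(x)\leq\eps\qquad\text{and}\qquad h_\varphi(x)\leq\langle\varphi,\psi\rangle-\eps^{1/2+\delta}.
\end{equation*}
\end{thm}

In particular, for these pairs the inequality $\liminf(h_\varphi+h_\psi)\leq\langle\varphi,\psi\rangle$, which follows from \cite{PST}, is always strict.

The next result applies to every $\psi$. By the \emph{multiplier} of a $\psi$-preperiodic point we mean that of the cycle on which its orbit lands.

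\begin{thm}\label{General}
A pair with $\langle\varphi,\psi\rangle>0$ has exponent $1/2$, except possibly when both of the following hold:
\begin{quote}
{\bf (a)} $h_\varphi(a)=\langle\varphi,\psi\rangle$ for every $\psi$-preperiodic point $a$ of nonzero multiplier; \\
{\bf (b)} $h_\varphi(a)<\langle\varphi,\psi\rangle$ for some $\psi$-preperiodic point $a$ of multiplier zero.
\end{quote}
If {\bf (a)} fails at a point whose multiplier is not a root of unity, then moreover $\limsup_{\eps\to0}\omega(\eps)\,\eps^{-1/2}\log(1/\eps)>0$.
\end{thm}

A polynomial fixes the critical point $\infty$, and here the convergence can be faster. Recall that a point is \emph{exceptional} for $\psi$ if its backward orbit is finite. For polynomials $\varphi,\psi$ and a place $v$ of $K$, let $G_{\varphi,v}=\lim\deg(\varphi)^{-n}\log^+|\varphi^n|_v$, and let $\Ksf_v$ be the set of points of the Berkovich projective line which are not attracted by $\psi$ to an exceptional point. Unless $\psi$ is conjugate to a power map, $\Ksf_v$ is its filled Julia set.

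\begin{thm}\label{Poly}
Let $\varphi$ and $\psi$ be polynomials, and suppose that every periodic critical point of $\psi$ is exceptional. If $G_{\varphi,v}$ is constant on $\Ksf_v$ for every place $v$, then there is a constant $C$ such that
\begin{equation*}
\big|h_\varphi(x)-\langle\varphi,\psi\rangle\big|\leq C\,h_\psi(x)
\end{equation*}
for all $x\in\PP^1(\Kbar)$ which are not exceptional for $\psi$. Otherwise $(\varphi,\psi)$ has exponent $1/2$.
\end{thm}

One might now guess that the exponent is always $1/2$ or $1$, or that the hypothesis of Theorem~\ref{Main} can be weakened to the absence of exceptional points. Both guesses are false.

\begin{thm}\label{Between}
Let $d\geq3$ be odd, let $\varphi(x)=2x^2/3$ and $\psi(x)=x^{d-1}(2x-1)/(2-x)$, and put
\begin{equation*}
\theta_1=\frac{\log(d-1)}{\log d}>\frac12,\qquad \theta_2=\frac12+\frac{\log(d-2/3)}{2\log d}<1.
\end{equation*}
Then $\langle\varphi,\psi\rangle=\log3$, $\omega(\eps)=O(\eps^{\theta_1})$, and $\limsup_{\eps\to0}\omega(\eps)\eps^{-\theta_2}>0$.
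\end{thm}

Two questions remain open. We do not know whether $\eps^{1/2+\delta}$ in Theorem~\ref{Main} can be replaced by $c\sqrt\eps$. We also do not determine the exponent of every pair satisfying both conditions of Theorem~\ref{General}.

\subsection{Examples}
Let $\sigma(x)=x^2$, so that $h_\sigma$ is the standard height $h_\st$. The following pairs have exponent $1/2$.
\begin{itemize}
\item $(\varphi,\psi)$, where $\psi$ is a Latt\`es map and $h_\varphi\neq h_\psi$. This is a case of Theorem~\ref{Main}, since every complex cycle of $\psi$ is repelling.
\item $(\sigma,\psi)$, where $\psi$ is any map whose Julia set, at some archimedean place, has points on both sides of the unit circle (\S\ref{StandardSect}).
\item $(\sigma,x^2+c)$, for every algebraic $c\neq0$ (\S\ref{QuadSect}).
\end{itemize}

\subsection{Summary of methods}
We obtain the points of Theorem~\ref{Main} by duality. Put $f=h_\varphi-h_\psi-\langle\varphi,\psi\rangle$, and suppose that $h_\psi+tf\geq-\eta$ outside a finite set, with $\eta$ much smaller than $t^2$. By a theorem of Balla\"y \cite{Ballay}, such an inequality is explained by an auxiliary polynomial of small norm. Its normalized zero divisor $Z$ has height at most about $\eta$, while the average of $f$ over $Z$ has size at least a multiple of $t$. By equidistribution, this forces $Z$ to have large multiplicities.

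The main work is to show that a zero of relative multiplicity $m$ adds nearly $m^2$ to $\eta$. At preperiodic points we use the local dynamics. At wandering points we follow the forward orbit until it has enough conjugates to avoid the critical values, and then pull back along univalent inverse branches. A counting theorem of Baker \cite{Baker} supplies enough conjugates, so that we need neither an expansion hypothesis nor a Lehmer-type conjecture.

\subsection{Related work by other researchers}
The theorem of \cite{PST} is also a case of a result of Chambert-Loir-Thuillier \cite{CLT}. The closest earlier work on its rate is \cite{FRL,Fili}. The bound (\ref{Upper}) and the argument of \S\ref{EnergySect} are essentially theirs. Upper bounds in higher dimension were obtained for tori by D'Andrea, Narv\'aez-Clauss, and Sombra \cite{DNS}, and for polarized endomorphisms by Yap \cite{Yap}. On tori, Carneiro-Das \cite{CD} proved that certain exponents are sharp, by constructing suitable test functions of limited regularity. In our problem the map is general and the test function is prescribed. The new results here are the lower bounds, together with the upper bounds in Theorems~\ref{Poly} and \ref{Between}.

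The pairing has also been used to bound numbers of common preperiodic points, for instance by DeMarco-Krieger-Ye \cite{DKY} and Gong-Yap \cite{GY}. Ang-Yap \cite{AY} estimated $\liminf(h_\varphi+h_\psi)$ for generic pairs of polynomials of large degree.

Several of our tools have classical models. The duality is a converse to Smyth's method of auxiliary polynomials; see \cite{BMQS}. Forced zeros of high order are familiar from the integer Chebyshev problem \cite{BE}. On the unit circle, the quadratic cost of a multiple zero follows from the theorem of Erd\H{o}s-Tur\'an \cite{ET}. The use of inverse branches on discs without critical values follows Ljubich \cite{Ljubich}.

\section{Algebraic Preliminaries}

\subsection{Conventions}
Write $d=\deg\psi$ and $A=\langle\varphi,\psi\rangle$. Dynamical terms refer to $\psi$, and a point is \emph{wandering} if it is not preperiodic. The constants $C$, and those implied by $\ll$, may depend on the maps, the field, the coordinate, and parameters declared to be fixed.

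A \emph{weighted set} is a finite $\Gal(\Kbar/K)$-invariant sum $W=\sum w_x\delta_x$ over points of $\PP^1(\Kbar)$, with $w_x\geq0$ and mass $|W|=\sum w_x\leq1$. We put
\begin{equation*}
h_\psi(W)=\sum w_xh_\psi(x),\qquad Q(W)=\sum w_x^2.
\end{equation*}
We write $W_x$ for the uniform probability measure on the conjugates of $x$ over $K$.

\subsection{Degrees of small wandering points}
Baker (\cite{Baker} Thm.~1.14) proved that there are $c_1,c_2>0$ such that, for each extension $K'/K$ of degree $D\geq2$, at most $c_2D\log D$ points of $\PP^1(K')$ satisfy $h_\psi\leq c_1/D$.

\begin{lem}\label{Degree}
If $x$ is wandering, $k\geq2$, and $h_\psi(x)\leq d^{-2k}$, then $[K(x):K]\gg k/\log k$.
\end{lem}
\begin{proof}
Let $D=\max\{2,[K(x):K]\}$. The points $\psi^j(x)$ with $0\leq j\leq k$ are distinct and have height at most $d^{-k}$. Hence either $d^{-k}>c_1/D$ or $k\leq c_2D\log D$.
\end{proof}

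\section{Local Considerations}\label{LocalSection}

\subsection{Notation}
In this section we fix a place $v$ and omit it from the notation. Let $\Psf^1$ be the Berkovich projective line over $\CC_v$, which is the Riemann sphere if $v$ is archimedean. We refer to \cite{BR} for its potential theory. As in \cite{PST}, the Laplacian satisfies $\Delta(-\log|x|)=\delta_0-\delta_\infty$. We write $B(z,R)$ for a closed disc in the Berkovich affine line, and $[x,y]$ for the chordal distance. A continuous function on $\Psf^1$ is called H\"older if its restriction to $\PP^1(\CC_v)$ is H\"older for this distance. We let $\alpha\in(0,1]$ be an exponent valid for the finitely many such functions we use.

Let $\mu$ be the canonical measure of $\psi$; its support is the Julia set. Its Arakelov-Green function is the symmetric kernel $g$ with $\Delta g(\cdot,y)=\delta_y-\mu$ and $\int g(\cdot,y)\,d\mu=0$. We have
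\begin{equation*}
g(x,y)=-\log[x,y]+q(x)+q(y),
\end{equation*}
where $q$ is H\"older, and $q=0$ if $\psi$ has good reduction (\cite{BR} \S10.2, \cite{FRL} \S6). Put $g_\rho=\int g(\cdot,y)\,d\rho(y)$ and $(\rho,\rho')=\int g_\rho\,d\rho'$. On the span of the positive measures with continuous potentials, this form is positive semidefinite, and $(\rho,\rho)=0$ only for multiples of $\mu$ (\cite{FRL} \S\S2,4).

Let $\nu$ be the canonical measure of $\varphi$, and put $f=-g_\nu$. Then $f$ is H\"older, $\Delta f=\mu-\nu$, and $\int f\,d\mu=0$.

\subsection{Regularization}
For $x\in\PP^1(\CC_v)$ and $0<r\leq1/2$, choose a M\"obius isometry of the chordal distance taking $0$ to $x$. Let $\delta_{x,r}$ be the image under it of the uniform measure on $|z|=r$, or of the Dirac measure at the boundary point of $B(0,r)$ if $v$ is non-archimedean. For $x\neq y$,
\begin{equation}\label{Reg}
(\delta_{x,r},\delta_{y,r})\leq g(x,y)+Cr^\alpha,\qquad(\delta_{x,r},\delta_{x,r})\leq C\log(1/r).
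\end{equation}
Indeed, $q$ differs from $q(x)$ by $O(r^\alpha)$ on the support of $\delta_{x,r}$, and on $B(0,r)$ the function $\log[\cdot,y]$ is within $r^2$ of a subharmonic function. The first bound follows from the sub-mean-value inequality in each variable, and the second by direct calculation.

\subsection{Nonnegative potentials}
We will study functions of the form
\begin{equation}\label{uDef}
u=g_Z+tf+c\geq0,
\end{equation}
where $Z$ is a probability measure with finite support in $\PP^1(\CC_v)$, $|t|<1/2$, and $c$ is a constant. Thus $\Delta u=Z-(1-t)\mu-t\nu$ and $c=\int u\,d\mu$.

A \emph{potential} of $\mu$ on an open set is a continuous function $p$ with $\Delta p=-\mu$ there. Let $\Omega(R)$ be the infimum of the oscillations on $B(0,R)$ of potentials defined near this disc. The potential $g(\cdot,\infty)$ shows that $\Omega(R)\ll R^\alpha$. If $0\leq m\leq Z(\{0\})$, then $u-tf-p+m\log(|z|/R)$ is superharmonic near $B(0,R)$. The minimum principle gives
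\begin{equation}\label{Schwarz}
u(z)\geq m\log(R/|z|)-\Omega(R)-C|t|R^\alpha\qquad(|z|\leq R\leq1).
\end{equation}

Suppose that $v$ is archimedean. For a measure $\rho$ let
\begin{equation*}
T_\rho(z,R)=\int\log^+\frac{R}{|z-y|}\,d\rho(y)=\int_0^R\rho(B(z,s))\frac{ds}{s}.
\end{equation*}
Jensen's formula reads
\begin{equation}\label{Jensen}
u(z)=\int_0^1u(z+Re^{2\pi is})\,ds+T_Z(z,R)-(1-t)T_\mu(z,R)-tT_\nu(z,R).
\end{equation}
Similarly $T_\mu(z,R)$ is at most the oscillation on $B(z,R)$ of any potential of $\mu$, and likewise for $\nu$. It follows that
\begin{equation}\label{Mass}
\mu(B(z,R))+\nu(B(z,R))\ll R^\alpha\qquad(z\in\CC,\ R>0).
\end{equation}

\subsection{The measure near a preperiodic point}
At any place, the identity $\psi^*\mu=d\cdot\mu$ has two consequences.
\begin{itemize}
\item[(P1)] If $\psi^j$ maps an open set $V$ into a fixed disc, then $\mu$ has a potential on $V$ bounded by $Cd^{-j}$. It is $d^{-j}p\circ\psi^j$, where $p$ is a bounded potential on the disc.
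\item[(P2)] $\mu(\psi^j(X))\leq d^j\mu(X)$ for every compact set $X$.
\end{itemize}

\begin{lem}\label{LocalDyn}
Suppose that $0$ is preperiodic with multiplier $\lambda$, and let $R\to0$.
\begin{quote}
{\bf (a)} If $|\lambda|>1$, then $\Omega(R)\ll R^\gamma\ll\mu(B(0,R))$ for some $\gamma>0$. If $0$ is fixed, then $\gamma=\log d/\log|\lambda|$. \\
{\bf (b)} If $|\lambda|<1$, or if $v$ is non-archimedean and $|\lambda|=1$, then $\Omega(R)=0$ for small $R$. \\
{\bf (c)} If $v$ is archimedean and $\lambda$ is a root of unity, there are $\gamma>0$ and $n\geq1$ such that
\begin{equation*}
\Omega(R)\leq e^{-(\gamma+o(1))R^{-n}},\qquad\mu(B(0,R))\geq e^{-(\gamma+o(1))R^{-n}}.
\end{equation*}
\end{quote}
\end{lem}
\begin{proof}
Passing to an iterate, we may assume that $b=\psi(0)$ is fixed, and that $\lambda=1$ in {\bf (c)}. Let $\xi$ be a local coordinate vanishing at $b$, and write $\xi(\psi(z))\sim\beta z^e$ with $\beta\neq0$. Then $\psi(B(0,R))$ lies between two discs of the form $|\xi|\leq(|\beta|+o(1))R^e$.

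{\bf (a)} We may assume that $\psi$ maps each small disc $|\xi|\leq s$ onto $|\xi|\leq|\lambda|s$. This is automatic if $v$ is non-archimedean, and otherwise holds in the Koenigs coordinate. For a suitable $j=e\log(1/R)/\log|\lambda|+O(1)$, the set $\psi^j(B(0,R))$ then lies between two fixed discs about $b$. These have positive measure, since $b$ is in the Julia set. Now apply (P1) and (P2).

{\bf (b)} A small disc about $b$ is mapped into itself, so (P1) applies for every $j\geq1$.

{\bf (c)} Scale $\xi$ so that $\psi$ has the form $\xi-\xi^{l+1}/l+\cdots$, and put $F=\xi^{-l}$. Then $F\circ\psi=F+1+O(\xi)$. Let $N=|\beta|^{-l}R^{-el}$, so that $\psi(B(0,R))$ lies between two sets $\{|F|\geq(1+o(1))N\}$. Given $\delta>0$, choose a disc about $b$ on which $|F\circ\psi-F|\leq1+\delta$. For small $R$, the first $(1-2\delta)N$ images of $B(0,R)$ stay in this disc. Hence (P1) gives $\Omega(R)\leq d^{-(1+o(1))N}$.

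The point $b$ is not isolated in the Julia set. By the flower theorem (\cite{Milnor} \S10), some repelling petal therefore contains a closed disc $X$ with $\mu(X)>0$. The iterates of the local inverse of $\psi$ converge to $b$ uniformly on $X$, so $|F|=(1+o(1))j$ on the $j$-th image of $X$. Thus $\psi^j(B(0,R))\supseteq X$ for some $j=(1+o(1))N$, and (P2) gives $\mu(B(0,R))\geq d^{-(1+o(1))N}$.
\end{proof}

\subsection{Exceptional points}\label{ExcSect}
Suppose that $\psi$ is a polynomial. Its exceptional set $E$ consists of $\infty$ and at most one other point, which is fixed and $K$-rational. For $e\in E$, the function $g(\cdot,e)$ is the escape rate of $\psi$ in a coordinate sending $e$ to $\infty$, because the two functions have the same Laplacian and mean zero. So it is positive on the basin of $e$ and zero elsewhere. The complement of these basins is the compact set $\Ksf$, which contains the support of $\mu$.

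\begin{lem}\label{Sweep}
There is a probability measure $\nu'$ on $\Ksf$ such that $g_{\nu'}$ is continuous and $f\leq-g_{\nu'}$, with equality on $\Ksf$.
\end{lem}
\begin{proof}
The Green function of each basin tends to zero at the boundary, so the Dirichlet problem is solvable there (\cite{BR} Ch.~7). Let $f'$ be the continuous function which equals $f$ on $\Ksf$ and is harmonic off $\Ksf$. As $f$ is subharmonic off $\Ksf$, we have $f\leq f'$.

Put $w=f+g(\cdot,\infty)$ and $w'=f'+g(\cdot,\infty)$. On the affine line $w$ is subharmonic. So is $\max\{w,w'-s\}$ for $s>0$, since it equals $w$ near $\Ksf$ and $w'$ is harmonic off $\Ksf$. Letting $s\to0$ shows that $w'$ is subharmonic. Hence $\nu'=\mu-\Delta f'$ is a probability measure on $\Ksf$. Finally $\int f'd\mu=0$, so $f'=-g_{\nu'}$.
\end{proof}

\section{Global Considerations}

\subsection{Preliminaries}
The objects of \S\ref{LocalSection} now carry a subscript $v$. Let $r_v=[K_v:\QQ_v]/[K:\QQ]$, and fix embeddings $\Kbar\hookrightarrow\CC_v$. Let $S$ be a finite set of places, containing the archimedean ones, outside which both maps have good reduction. For $v\notin S$ we have $f_v=0$ and $g_v\geq0$. For distinct $x,y\in\PP^1(K)$ the product formula gives
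\begin{equation}\label{Product}
\sum_vr_vg_v(x,y)=h_\psi(x)+h_\psi(y)
\end{equation}
(\cite{BR} \S10.2). Passing to a finite extension, we may also sum this identity over any Galois-invariant weighted collection of pairs of distinct points.

For a weighted set $W$ put $f(W)=\sum_vr_v\int f_v\,dW$, and let $f(x)=f(W_x)$. This is a bounded function of $x$, and $f(W)=\sum w_xf(x)$. Up to an additive constant, $f_v$ is the logarithm of the ratio of the canonical metrics of $\psi$ and $\varphi$. Hence $h_\varphi-h_\psi-f$ is constant. Apply equidistribution and the theorem of \cite{PST} first to $\psi$-preperiodic points and then to $\varphi$-preperiodic points. This gives
\begin{equation}\label{Basic}
h_\varphi=h_\psi+f+A,\qquad\sum_vr_v(\nu_v,\nu_v)_v=2A.
\end{equation}
In particular $f$, like $\omega$, is unaffected by extending $K$ or changing the coordinate.

\subsection{The energy inequality}\label{EnergySect}
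We need the estimate of \cite{FRL} with weights.

\begin{prop}\label{Energy}
Let $W$ be a weighted set and $0<r\leq1/2$. For a suitable constant $C$, put $\Ecal=2h_\psi(W)+CQ(W)\log(1/r)+Cr^\alpha$. Then
\begin{equation*}
|f(W)|\leq\sqrt{2A\Ecal}+Cr^\alpha.
\end{equation*}
If $|W|=1$, $v$ is archimedean, and $\chi$ is a Lipschitz function on $\PP^1(\CC)$, then
\begin{equation*}
\Big|\int\chi\,d(W-\mu_v)\Big|\ll\|\nabla\chi\|_{L^2}\sqrt{\Ecal}+r\,\mathrm{Lip}(\chi).
\end{equation*}
\end{prop}
\begin{proof}
For $v\in S$ let $\rho_v=\sum w_x\delta_{x,r}$. Since $g_v\geq0$ off $S$, (\ref{Product}) gives
\begin{equation*}
\sum_{v\in S}r_v\sum_{x\neq y}w_xw_yg_v(x,y)\leq\sum_{x\neq y}w_xw_y(h_\psi(x)+h_\psi(y))\leq2h_\psi(W).
\end{equation*}
By (\ref{Reg}) we get $\sum_{v\in S}r_v(\rho_v,\rho_v)_v\leq\Ecal$. Now $f(W)=-\sum_{v\in S}r_v(\nu_v,\rho_v)_v+O(r^\alpha)$, so the first bound follows from Cauchy-Schwarz and (\ref{Basic}). The second follows from Cauchy-Schwarz for the Dirichlet integral, since $\Delta g_{\rho_v}=\rho_v-\mu_v$ and $\|\nabla g_{\rho_v}\|_{L^2}^2=2\pi(\rho_v,\rho_v)_v$.
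\end{proof}

Taking $W=W_x$, $D=[K(x):K]$, and $r=(2D)^{-1/\alpha}$, we obtain
\begin{equation}\label{Point}
|f(x)|\leq2\sqrt{Ah_\psi(x)}+C\sqrt{\log(2D)/D}.
\end{equation}
With (\ref{Basic}) and Northcott's theorem, this proves (\ref{Upper}).

\subsection{Auxiliary divisors}
For $0<|t|<1/2$ write $L=\log(1/|t|)$, and define
\begin{equation*}
\eta(t)=-\liminf_{x\in\PP^1(\Kbar)}\big(h_\psi(x)+tf(x)\big).
\end{equation*}
Preperiodic points show that $\eta(t)\geq0$. The next lemma reduces our lower bounds to lower bounds for $\eta(t)$.

\begin{lem}\label{Transfer}
If $\eta(t)>0$, there is a number $\eps_t$ with $\eta(t)\leq\eps_t\leq4At^2$, and a sequence of distinct points $x_n$ with $h_\psi(x_n)\leq\eps_t$, such that
\begin{equation*}
\lim_{n\to\infty}t\,(A-h_\varphi(x_n))\geq\eps_t/2.
\end{equation*}
In particular $\omega(\eps_t)\geq\eps_t/(2|t|)$.
\end{lem}
\begin{proof}
Choose distinct points along which $h_\psi+tf\to-\eta(t)$. As $f$ is bounded, we may assume that $h_\psi(x_n)$ has a finite limit $H$. Put $\eps_t=H+\eta(t)$, so that $tf(x_n)\to-\eps_t$ and $h_\psi(x_n)\leq\eps_t$ for large $n$. The degrees tend to infinity, so (\ref{Point}) gives $\eps_t\leq2|t|\sqrt{A\eps_t}$. The limit in the statement is $\eps_t-tH\geq\eps_t/2$.
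\end{proof}

By a \emph{$(t,\eta)$-divisor} we mean a weighted set $Z=\sum m_x\delta_x$ of mass one, together with constants $c_v\geq0$ vanishing off $S$, such that
\begin{equation}\label{Aux}
u_v:=g_{Z,v}+tf_v+c_v\geq0\ \text{ for all }v,\qquad h_\psi(Z)+\sum_vr_vc_v\leq\eta.
\end{equation}
Each $u_v$ is of the form (\ref{uDef}), and $\int u_v\,d\mu_v\ll\eta$.

We use the following theorem. \emph{If an ample line bundle on a projective curve over $K$ carries a continuous adelic metric whose height has positive essential minimum, then some positive power of it has a nonzero section of supremum norm at most one at every place.} This is due to Balla\"y (\cite{Ballay} Thm.~1.2) for semipositive metrics, and to Qu-Yin \cite{QY} in general; see also \cite{BS} Thm.~4.19. The semipositive case suffices for $t>0$, and negative $t$ occurs only in the proof of Theorem~\ref{General}.

\begin{prop}\label{Duality}
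For every $\eta>\eta(t)$ there is a $(t,\eta)$-divisor.
\end{prop}
\begin{proof}
Multiply the canonical metric $\|\cdot\|_{\psi,v}$ on $\Ocal(1)$ by $e^{-tf_v}$, and also by $e^{-\eta}$ if $v$ is archimedean. The resulting height is $h_\psi+tf+\eta$, whose essential minimum is $\eta-\eta(t)>0$. Let $s$ be a section of $\Ocal(N)$ given by the theorem, and put $Z=\mathrm{div}(s)/N$.

Comparing Laplacians gives $-\frac1N\log\|s\|_{\psi,v}=g_{Z,v}+b_v$, with constants $b_v$ almost all zero. Evaluating at a $K$-point outside $Z$ and using (\ref{Product}), we find $\sum r_vb_v=-h_\psi(Z)$. Let $c_v=-\min(g_{Z,v}+tf_v)$. This is nonnegative because the function has mean zero, and it vanishes off $S$. The bound on $s$ says that $c_v\leq b_v+\eta$ for archimedean $v$, and $c_v\leq b_v$ otherwise. Summing gives (\ref{Aux}).
\end{proof}

\begin{lem}\label{Bias}
Let $Z$ be a $(t,\eta)$-divisor with $t>0$.
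\begin{quote}
{\bf (a)} $f(Z)\leq\eta-2At$. \\
{\bf (b)} Suppose that $\psi$ is a polynomial and that some $f_v$ is not identically zero on $\Ksf_v$. Let $Z'$ be $Z$ with the exceptional points removed. Then $f(Z')\leq\eta-A't$ for a constant $A'>0$.
\end{quote}
\end{lem}
\begin{proof}
By (\ref{Aux}), $\int f_v\,dZ=-\int g_{Z,v}\,d\nu_v\leq c_v-t(\nu_v,\nu_v)_v$. Summing over $v$ gives {\bf (a)}. For {\bf (b)}, take $\nu'_v$ from Lemma~\ref{Sweep}. Since $g_{Z',v}=g_{Z,v}$ on $\Ksf_v$,
\begin{equation*}
\int f_v\,dZ'\leq-\int g_{\nu'_v}\,dZ'=-\int g_{Z,v}\,d\nu'_v\leq c_v-t(\nu'_v,\nu'_v)_v.
\end{equation*}
The hypothesis gives $\nu'_v\neq\mu_v$ for some $v$, so $A'=\sum r_v(\nu'_v,\nu'_v)_v$ is positive.
\end{proof}

\subsection{Preperiodic points}
A preperiodic point at which $tf$ is negative must have large weight in $Z$.

\begin{lem}\label{Forced}
Suppose that $0$ is preperiodic and $tf(0)<0$. Let $m$ be the weight of $0$ in a $(t,\eta)$-divisor. Then for $0<R\leq1/2$,
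\begin{equation*}
|tf(0)|\leq\eta+C\Big(m\log(1/R)+\max_{v\in S}\Omega_v(R)+|t|R^\alpha\Big).
\end{equation*}
\end{lem}
\begin{proof}
Write $Z=m\delta_0+Z^*$, and put
\begin{equation*}
\hat u_v=\lim_{z\to0}\big(u_v(z)+m\log|z|_v\big)=g_{Z^*,v}(0)+2mq_v(0)+tf_v(0)+c_v.
\end{equation*}
Since $h_\psi(0)=0$, (\ref{Product}) and (\ref{Aux}) give $\sum r_v\hat u_v\leq\eta+tf(0)+Cm$. On the other hand $\hat u_v\geq0$ for $v\notin S$, and for $v\in S$ the inequality (\ref{Schwarz}) gives $\hat u_v\geq m\log R-\Omega_v(R)-C|t|R^\alpha$.
\end{proof}

\begin{prop}\label{Preper}
Fix a preperiodic point $a$ with multiplier $\lambda\neq0$ and $f(a)\neq0$. As $t\to0$ with $tf(a)<0$, we have $\eta(t)\geq|t|^{2+o(1)}$. If $\lambda$ is not a root of unity, then $\eta(t)\gg t^2/L^2$.
\end{prop}
\begin{proof}
Extending $K$ and changing the coordinate, we may assume that $a=0$. By Proposition~\ref{Duality} it suffices to bound $\eta$ from below, given a $(t,\eta)$-divisor with $\eta\leq t^2$. Let $m$ be its weight at $0$.

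Suppose that $\lambda$ is not a root of unity. Lemma~\ref{Forced} with $R=|t|^{2/\alpha}$ gives $m\geq m_0$, where $m_0$ is a positive constant times $|t|/L$. By Kronecker's theorem, $|\lambda|_v>1$ for some $v$. Take $\gamma$ from Lemma~\ref{LocalDyn}~{\bf (a)}, and now choose $R$ with $R^\gamma=\kappa m_0$, where $\kappa$ is a small constant. Then $\Omega_v(R)\leq m_0/10$ and $|t|R^\alpha=o(m_0)$. By (\ref{Schwarz}), $u_v\geq m_0/2$ on $B(0,R/2)$, a disc of measure $\gg m_0$. Hence $\eta\gg m_0^2$.

Suppose that $\lambda$ is a root of unity. By Lemma~\ref{LocalDyn}~{\bf (b)} and {\bf (c)}, $\Omega_v(L^{-2})=o(|t|)$ for all $v\in S$. Lemma~\ref{Forced} therefore gives $m\gg|t|/\log L$. Fix an archimedean $v$ and $\delta>0$. With $\gamma,n$ as in {\bf (c)}, choose $R$ with $\gamma R^{-n}=(1+\delta)L$. Both $\Omega_v(R)$ and $|t|R^\alpha$ are $o(|t|/\log L)$. By (\ref{Schwarz}), $u_v\gg|t|/\log L$ on $B(0,R/(1+\delta))$. This disc has measure at least $|t|^{(1+\delta)^{n+1}+o(1)}$. As $\delta$ is arbitrary, $\eta\geq|t|^{2+o(1)}$.
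\end{proof}

\subsection{Wandering points}\label{WanderSect}
In this subsection we assume that $\psi(\infty)=\infty$. We work at one archimedean place, which we omit from the local notation. The following lemma takes the place of Lemma~\ref{LocalDyn}. It is uniform in the point.

\begin{lem}\label{Discs}
Fix $M\geq1$, and let $k$ be a sufficiently large integer. Let $0\leq n\leq Mk$ be an integer, and let $O$ be a Galois orbit of wandering points of height at most $d^{-n-4k}$. For at least half of the points $x\in O$ there are a radius $R=R_x\leq C$ and a probability measure $\rho_x$ on $B(x,R)$ such that:
\begin{quote}
{\bf (a)} $T_\mu(z,4R)\ll d^{-n-k}$ for all $z\in B(x,R)$; \\
{\bf (b)} $\rho_x\leq k^2d^{n+2k}\mu$; \\
{\bf (c)} $T_{\rho_x}(y,4R)\ll\log k$ for all $y\in\CC$.
\end{quote}
\end{lem}
\begin{proof}
We first cover most of $\mu$ by a small number of discs far from the critical values. Let $P\subset\CC$ be the set of finite critical values of the iterates $\psi^j$ with $j\leq n+2k$; then $|P|\ll k$. Put $\ell(w)=\min\{1,\mathrm{dist}(w,P)\}$. Fix $C_0$ with $\mu(B(0,C_0))\geq0.99$, and let
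\begin{equation*}
X=\{w\in B(0,C_0)\mid\ell(w)\geq k^{-2/\alpha}\}.
\end{equation*}
By (\ref{Mass}), $\mu(X)\geq0.99-O(1/k)$.

Let $\kappa=1/200$. Choose a maximal family of points $w_i\in X$ for which the discs $B(w_i,\kappa\ell_i/3)$ are disjoint, where $\ell_i=\ell(w_i)$. Since $\ell$ is $1$-Lipschitz, the discs $D_i=B(w_i,\kappa\ell_i)$ cover $X$. By comparing areas, only $O(1)$ of the $w_i$ have $\ell_i=1$, and only $O(1)$ of the others have a given nearest point in $P$ and $\ell_i$ in a given dyadic interval. So there are $O(k\log k)$ discs. Discard those with $\mu(D_i)<k^{-2}$. The union of the rest has measure at least $0.98$.

For each remaining disc, let $\chi_i$ equal $1$ on $D_i$, vanish outside $B(w_i,2\kappa\ell_i)$, and be linear in $|w-w_i|$ in between. The function $\chi=\max_i\chi_i$ satisfies
\begin{equation*}
\int\chi\,d\mu\geq0.98,\qquad\|\nabla\chi\|_{L^2}^2\ll k\log k,\qquad\mathrm{Lip}(\chi)\ll k^{2/\alpha}.
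\end{equation*}

Next we show that the forward orbit of $O$ enters these discs. For $x\in O$ put
\begin{equation*}
W=\frac1k\sum_{n+k<j\leq n+2k}W_{\psi^j(x)}.
\end{equation*}
These $k$ Galois orbits have distinct heights, all at most $d^{-2k}$. By Lemma~\ref{Degree}, $Q(W)\ll k^{-2}\log k$. Proposition~\ref{Energy} with $r=k^{-3/\alpha}$ now gives
\begin{equation*}
\Big|\int\chi\,d(W-\mu)\Big|\ll k^{-1/2}(\log k)^{3/2}.
\end{equation*}
So for some $j$ with $n+k<j\leq n+2k$, at least nine tenths of the points $x\in O$ satisfy $\chi(\psi^j(x))>0$. The same proposition, applied to $W_x$ and a fixed cutoff function, shows that at least nine tenths satisfy $|x|\leq C_0+1$.

Let $x$ have both properties. Put $w=\psi^j(x)$, and choose $i$ with $\chi_i(w)>0$. The open disc $U$ of radius $\ell_i/2$ about $w$ misses $P$, and $D_i\subseteq B(w,3\kappa\ell_i)$. Let $\tau$ be the inverse branch of $\psi^j$ on $U$ with $\tau(w)=x$. It is univalent, and it omits $\infty$ because $\infty$ is fixed. Put $R=\ell_i|\tau'(w)|/50$. The Koebe growth and one-quarter theorems give
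\begin{equation*}
\tau(D_i)\subseteq B(x,R),\qquad B(x,5R)\subseteq\tau(U).
\end{equation*}
Since $\mu(\tau(U))\leq d^{-j}$, the disc $B(x,5R)$ does not contain $B(0,C_0)$, and so $R\leq C$. Since $U\subseteq B(0,C_0+1)$, (P1) gives {\bf (a)}. Define
\begin{equation*}
\rho_x=\frac{\tau_*(\mu|_{D_i})}{\mu(D_i)}=\frac{d^j}{\mu(D_i)}\,\mu|_{\tau(D_i)}.
\end{equation*}
This satisfies {\bf (b)}. By Cauchy's estimate, $|(\psi^j)'|\leq1/(4R)$ on $B(x,R)$. So $\psi^j$ maps $B(y,sR)\cap B(x,R)$ into a disc of radius $s$, and (\ref{Mass}) gives $\rho_x(B(y,sR))\leq\min\{1,Ck^2s^\alpha\}$. Integrating against $ds/s$ over $0<s\leq4$ proves {\bf (c)}.
\end{proof}

\begin{prop}\label{Wander}
Fix $\delta>0$. Let $Z$ be a $(t,\eta)$-divisor with $t>0$ and $\eta=t^{2+\delta}$, and let $Z_{\mathrm{w}}$ be its restriction to the wandering points. Then $f(Z_{\mathrm{w}})=o(t)$ as $t\to0$, uniformly in $Z$.
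\end{prop}
\begin{proof}
Let $k=\lfloor\delta L/(5\log d)\rfloor$. For a point $x$ of $Z_{\mathrm{w}}$, let $n=n_x\geq0$ be the least integer with $d^{-n}\leq m_x$, so that $m_x\leq d^{1-n}$. The points with $m_x<t^3$ contribute at most $t^3$ to $Q(Z)$. Those with $h_\psi(x)>d^{-n-4k}$ contribute at most
\begin{equation*}
d^{4k+1}\sum m_xh_\psi(x)\leq d^{4k+1}\eta\ll t^{2+\delta/5}.
\end{equation*}

Lemma~\ref{Discs} applies to each of the remaining Galois orbits, with $M$ depending only on $\delta$. Let $x$ be one of the points it provides, and write $B_x=B(x,R_x)$ and $5B_x=B(x,5R_x)$. For $z\in B_x$, (\ref{Jensen}) and the inequality $u\geq0$ give
\begin{equation*}
Z(B_x)\log2\leq T_Z(z,4R_x)\leq u(z)+T_\mu(z,4R_x)+tT_\nu(z,4R_x).
\end{equation*}
By {\bf (a)}, the term $T_\mu$ is $O(d^{-k}m_x)=o(Z(B_x))$. Integrate against $\rho_x$, using {\bf (b)} for the term $u$, and Fubini's theorem and {\bf (c)} for the term $T_\nu$. We find that at least one of the following holds:
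\begin{align}
m_xZ(B_x)&\leq Ck^2d^{2k}\int_{B_x}u\,d\mu,\label{Cost}\\
Z(B_x)&\leq Ct(\log L)\,\nu(5B_x).\label{Absorb}
\end{align}
Say that $x$ has type I if (\ref{Cost}) holds. Otherwise say that it has type II if $R_x\leq L^{-3/\alpha}$, and type III if $R_x>L^{-3/\alpha}$. We estimate each type by the Besicovitch covering theorem: a finite family of discs has a subfamily which covers all the centers and has absolutely bounded overlap.

Apply this to the points of type I whose weights lie in a given dyadic interval. By (\ref{Cost}), the sum of $m_x^2$ over these points is $O(k^2d^{2k}\eta)$. There are $O(L)$ such intervals, so
\begin{equation*}
\sum_{\text{type I}}m_x^2\ll L^3t^{2+3\delta/5}.
\end{equation*}

Now consider the points satisfying (\ref{Absorb}) with $s/2<R_x\leq s$. The selected discs have comparable radii, so their enlargements $5B_x$ also have bounded overlap. The total weight of these points is therefore $O(t\log L)$. By (\ref{Absorb}) and (\ref{Mass}), each has weight $O(ts^\alpha\log L)$. We sum over dyadic $s$, noting that only $O(\log L)$ values occur for type III. This gives
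\begin{equation*}
\sum_{\text{type II}}m_x^2\ll t^2L^{-3}(\log L)^2,\qquad\sum_{\text{type III}}m_x\ll t(\log L)^2.
\end{equation*}

In each orbit to which we applied Lemma~\ref{Discs}, the weight is constant, and some type accounts for at least one sixth of the points. Let $W_2$ be the restriction of $Z$ to those orbits in which type III does so, and let $W_1=Z_{\mathrm{w}}-W_2$. Both are weighted sets, and the estimates above give
\begin{equation*}
Q(W_1)\ll t^2L^{-2},\qquad|W_2|\ll t(\log L)^2.
\end{equation*}
Since $h_\psi(W_1)\leq\eta$, Proposition~\ref{Energy} with $r=t^{3/\alpha}$ gives $|f(W_1)|\ll tL^{-1/2}$. Each point $x$ of $W_2$ has height at most $d^{-2k}$, so Lemma~\ref{Degree} and (\ref{Point}) give $|f(x)|\ll L^{-1/2}\log L$. Hence $|f(W_2)|\ll tL^{-1/2}(\log L)^3$.
\end{proof}

\subsection{The exponent}
We now combine the preperiodic and wandering estimates.

\begin{thm}\label{Eta}
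We have $\eta(t)\geq t^{2+o(1)}$ as $t\to0^+$ in each of the following cases:
\begin{quote}
{\bf (a)} $A>0$, and $f(a)\geq0$ for every preperiodic point $a$ of multiplier zero; \\
{\bf (b)} $\psi$ is a polynomial whose periodic critical points are all exceptional, and some $f_v$ is not identically zero on $\Ksf_v$.
\end{quote}
\end{thm}
\begin{proof}
In case {\bf (a)} we extend $K$ and change the coordinate so that $\psi$ fixes $\infty$. By Proposition~\ref{Preper} we may assume that $f(a)\geq0$ for every preperiodic point of nonzero multiplier. Then $f\geq0$ at all preperiodic points in case {\bf (a)}. The same holds at all non-exceptional preperiodic points in case {\bf (b)}, because the exceptional set is totally invariant.

Suppose that $\eta(t)<t^{2+\delta}$ for some fixed $\delta>0$ and arbitrarily small $t>0$. For each such $t$, Proposition~\ref{Duality} gives a $(t,t^{2+\delta})$-divisor $Z$. The preperiodic points contribute nonnegatively to the left-hand side in the corresponding part of Lemma~\ref{Bias}. Hence $f(Z_{\mathrm{w}})\leq t^{2+\delta}-ct$ for a constant $c>0$. This contradicts Proposition~\ref{Wander}.
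\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main} and \ref{General}]
Suppose that $\eta(t)\geq|t|^{2+o(1)}$ as $t$ tends to zero from one side. Given a small $\eps>0$, choose $t$ on that side with $4At^2=\eps$. Lemma~\ref{Transfer} gives infinitely many points with $h_\psi\leq\eps$ and
\begin{equation*}
|h_\varphi-A|\geq\eta(t)/(3|t|)\geq\eps^{1/2+o(1)},
\end{equation*}
and these satisfy $h_\varphi<A$ if $t>0$. Together with (\ref{Upper}), this shows that the pair has exponent $1/2$.

If condition {\bf (b)} of Theorem~\ref{General} fails, then Theorem~\ref{Eta}~{\bf (a)} supplies the bound on $\eta(t)$ with $t>0$. This is the case when $\psi$ has no periodic critical point, so Theorem~\ref{Main} follows. If condition {\bf (a)} of Theorem~\ref{General} fails, then Proposition~\ref{Preper} supplies the bound. When the multiplier is not a root of unity, that proposition and Lemma~\ref{Transfer} give
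\begin{equation*}
\frac{\omega(\eps_t)^2}{\eps_t}\geq\frac{\eta(t)}{4t^2}\gg\frac{1}{L^2}\geq\frac1{\log^2(1/\eps_t)}
\end{equation*}
for small $|t|$, which is the last assertion.
\end{proof}

\section{A Linear Bound}

Let $\varphi$ and $\psi$ be polynomials. Then $f_v=G_{\varphi,v}-G_{\psi,v}-\kappa_v$, where $\kappa_v=\int G_{\varphi,v}\,d\mu_v\geq0$. Since $G_{\psi,v}$ vanishes on $\Ksf_v$, the function $G_{\varphi,v}$ is constant on $\Ksf_v$ exactly when $f_v$ vanishes there.

\begin{proof}[Proof of Theorem~\ref{Poly}]
If some $f_v$ is not identically zero on $\Ksf_v$, then $A>0$ by (\ref{Basic}). Theorem~\ref{Eta}~{\bf (b)} and the preceding proof show that the pair has exponent $1/2$.

Suppose that $f_v=0$ on $\Ksf_v$ for every $v$. Put $\Gamma_v=\sum_{e\in E}g_v(\cdot,e)$. By \S\ref{ExcSect}, this function is nonnegative and vanishes exactly on $\Ksf_v$. We claim that $|f_v|\leq C\Gamma_v$. Only the places in $S$ need to be considered.

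If $\kappa_v=0$, then $f_v\geq-G_{\psi,v}\geq-\Gamma_v$, while $f_v\leq0$ by the maximum principle off $\Ksf_v$. If $\kappa_v>0$, then the support of $\nu_v$, on which $G_{\varphi,v}$ vanishes, is disjoint from $\Ksf_v$. So $\Gamma_v\geq s$ on this support for some $s>0$. Both $f_v$ and $\Gamma_v$ are harmonic on $\{0<\Gamma_v<s\}$. The inequality $|f_v|\leq s^{-1}(\sup|f_v|)\Gamma_v$ holds outside this open set, and hence inside it as well. This proves the claim.

For $x\notin E$, (\ref{Product}) now gives $|f(x)|\leq C|E|\,h_\psi(x)$, and (\ref{Basic}) completes the proof.
\end{proof}

\noindent{\em Remark.} The linear case occurs for maps other than power maps. Take $\psi(x)=x^2-2$, and let $\varphi$ be the conjugate of $\sigma$ for which $G_{\varphi,v}(x)=\log^+|(3x+1)/9|_v$. Here $\Ksf_v$ is $[-2,2]$ or the closed unit disc. On this set $G_{\varphi,v}$ equals $\log9$ if $v=3$, and vanishes otherwise.

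\section{Examples}

\subsection{The standard height and an arbitrary map}\label{StandardSect}
When $\varphi=\sigma$, Galois theory often rules out condition {\bf (a)} of Theorem~\ref{General}. We use the observation behind the classical fact that Mahler measures are Perron numbers.

\begin{prop}\label{Cross}
Suppose that, at some archimedean place, the Julia set of $\psi$ meets both $\{|x|<1\}$ and $\{|x|>1\}$. Then $h_\st$ takes each value at only finitely many $\psi$-preperiodic points, and $(\sigma,\psi)$ has exponent $1/2$.
\end{prop}
\begin{proof}
Embed $\Kbar$ in $\CC$ according to this place. Suppose that $h_\st(a)=\log\beta$ for infinitely many preperiodic $a\in\Kbar$. For such a point, let $D$ and $a_0$ be the degree and leading coefficient of its minimal polynomial over $\mathbb Z$, and let $I$ be the set of roots of modulus greater than one. Then $\beta^D=\pm a_0\prod_{z\in I}z$, so $\beta$ is algebraic.

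Every other set of $|I|$ roots has a product of smaller modulus. Hence $\Gal(\Kbar/K(\beta))$ preserves $I$. The conjugates of $a$ over $K(\beta)$ thus lie either all in the closed unit disc or all outside it. This contradicts the equidistribution theorem over $K(\beta)$, and proves the first assertion.

In particular $h_\st\neq h_\psi$, so $\langle\sigma,\psi\rangle>0$. As there are infinitely many repelling periodic points, condition {\bf (a)} of Theorem~\ref{General} fails.
\end{proof}

\subsection{Quadratic polynomials}\label{QuadSect}
Here Theorems~\ref{General} and \ref{Poly} together cover every parameter.

\begin{cor}
The pair $(\sigma,x^2+c)$ has exponent $1/2$ for every nonzero $c\in K$.
\end{cor}
\begin{proof}
Work at an archimedean place, with filled Julia set $\Ksf$. The equations $|x|=|x^2+c|=R$ have finitely many solutions, so the Julia set lies in no circle about $0$. Both $\Ksf$ and the closed unit disc have capacity one, so an inclusion in either direction would force their Green functions to agree. Hence neither contains the other.

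It follows that $\log^+|x|$ is not constant on $\Ksf$, and Theorem~\ref{Poly} applies if $0$ is not periodic. If $0$ is periodic, then $0\in\Ksf$. The Julia set then meets both sides of the unit circle, and Proposition~\ref{Cross} applies.
\end{proof}

\subsection{Intermediate exponents}
Let $K=\QQ$, and let $\varphi$ and $\psi$ be as in Theorem~\ref{Between}. Then $h_\varphi(x)=h_\st(2x/3)$. The map $\psi$ is a Blaschke product of degree $d$ which commutes with $x\mapsto1/x$, and it fixes $0$ and $\infty$ with local degree $d-1$.

\begin{proof}[Proof of Theorem~\ref{Between}]
Let $R_2=2$, and let $R_v=1$ at all other places. For $x\neq\infty$ put
\begin{equation*}
\Lambda(x)=\sum_v\int\log^+(|z|_v/R_v)\,dW_x(z)\leq h_\st(x).
\end{equation*}
If $|z|_v>R_v$, then $|2z-1|_v/|2-z|_v\geq1/R_v$, and so $|\psi(z)|_v/R_v\geq(|z|_v/R_v)^{d-1}$. For wandering $x$ and all $n\geq0$ it follows that
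\begin{equation*}
(d-1)^n\Lambda(x)\leq\Lambda(\psi^n(x))\leq d^nh_\psi(x)+C.
\end{equation*}
If $h_\psi(x)\leq1$, we choose $n$ with $1\leq d^nh_\psi(x)\leq d$ and get $\Lambda(x)\ll h_\psi(x)^{\theta_1}$. The same bound holds for $\Lambda(1/x)$.

For $v\neq3$ we have $\log^+|2z/3|_v\leq\log^+(|z|_v/R_v)$, while $\log^+|2z/3|_3$ differs from $\log3$ by at most $\big|\log|z|_3\big|$. Therefore
\begin{equation*}
|h_\varphi(x)-\log3|\leq\Lambda(x)+\Lambda(1/x)\ll h_\psi(x)^{\theta_1}.
\end{equation*}
By the theorem of \cite{PST} this shows that $A=\log3$. By the same theorem, preperiodic points contribute nothing to $\omega$. Hence $\omega(\eps)\ll\eps^{\theta_1}$.

For the lower bound, let $Z$ be a $(t,\eta)$-divisor with $t>0$ small and $\eta\leq t^2$, and let $m$ be its weight at $0$. We have $f(0)=-\log3$. Lemma~\ref{LocalDyn}~{\bf (b)} and Lemma~\ref{Forced}, with a small fixed $R$, give $m\gg t$.

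At the archimedean place, $\mu$ is supported on $|z|=1$ and $\nu$ on $|z|=3/2$. By the minimum principle, $u(z)\geq m\log^+(1/|z|)$. If $|z|=1$ and $R$ is small, the mean of $u$ on the circle of radius $R$ about $z$ is therefore $\gg tR$.

The point $-1$ is fixed with multiplier $d-2/3$. Apply Lemma~\ref{LocalDyn}~{\bf (a)} there, with $\gamma=\log d/\log(d-2/3)>1$. It gives $\mu(B(-1,R))\gg R^\gamma$, and $T_\mu(z,R)\ll R^\gamma$ for $z\in B(-1,R)$. Also $T_\nu(z,R)=0$ for such $z$. Choose $R$ so that $R^{\gamma-1}$ is a small constant times $t$. Then (\ref{Jensen}) shows that $u\geq R^\gamma$ on the part of the unit circle in $B(-1,R)$. Thus $\eta\gg R^{2\gamma}$, and Proposition~\ref{Duality} yields
\begin{equation*}
\eta(t)\gg t^{2\gamma/(\gamma-1)}.
\end{equation*}
In Lemma~\ref{Transfer} we therefore have $t\ll\eps_t^{(\gamma-1)/(2\gamma)}$, and so $\omega(\eps_t)\gg\eps_t^{(\gamma+1)/(2\gamma)}=\eps_t^{\theta_2}$.
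\end{proof}

\end{document}
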